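\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{url}
\usepackage{microtype}

\newcommand{\dtw}{\operatorname{dtw}}
\newcommand{\sdtw}{\operatorname{sdtw}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\title{Squared Dynamic Time Warping Is Hard to Approximate:\\
Polynomial Gaps from Orthogonal Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Edit distance can now be approximated to within $1+\epsilon$ in almost-linear time. We show that nothing of the kind is possible for dynamic time warping (DTW) with squared differences, the version commonly used in time-series mining, unless the Orthogonal Vectors Hypothesis (and with it the Strong Exponential Time Hypothesis) is false.

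Under this hypothesis, approximating the squared DTW of two integer sequences of length $n$ to within any constant factor takes $n^{3/2-o(1)}$ time, and no near-linear-time algorithm achieves even a factor of $n^{1/2-\epsilon}$. More generally, when aligning $a$ with $b$ costs $|a-b|^p$ for a fixed $p>1$, an $n^{\beta}$-approximation takes time $n^{\min(2-1/p-\beta,\,2-2\beta)-o(1)}$. The bounds apply to randomized algorithms and to explicitly given inputs. Earlier constant-factor hardness results for DTW required either run-length encoded inputs or a hypothesis that holds only for deterministic algorithms.

For a Sakoe--Chiba band of width $b \le n^{1-1/p}$ our bound is tight: the exact $O(nb)$-time dynamic program is optimal up to subpolynomial factors, even among constant-factor approximation algorithms.

Finally, for subsequence DTW we obtain a lower bound of $n^{2-2\beta-o(1)}$ that also covers the metric cost $|a-b|$.
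\end{abstract}

\section{Introduction}

Dynamic time warping (DTW) compares two time series after allowing each of them to slow down wherever it likes. One repeats entries of the two series until they have the same length, adds up the costs of the aligned pairs, and minimizes over all ways of doing so. The measure comes from speech recognition \cite{SC78} and has become a basic primitive of time-series mining, where the cost of aligning $a$ with $b$ is usually $(a-b)^2$ \cite{UCR12}. We write $\dtw_p$ for DTW with cost $|a-b|^p$.

Dynamic programming evaluates DTW in time $O(n^2)$. For exact computation, no polynomial improvement is possible under the Orthogonal Vectors Hypothesis (OVH), which follows from the Strong Exponential Time Hypothesis \cite{ABW15,BK15}. This has turned attention to approximation. For metric costs such as $|a-b|$, Kuszmaul \cite{Kus19} gave an $O(n^\epsilon)$-approximation in time $\tilde O(n^{2-\epsilon})$. Near-linear-time approximation schemes are known when the inputs satisfy geometric assumptions \cite{AFPY16}.

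Kuszmaul observed that his tradeoff resembles the earliest one for edit distance. For edit distance, that tradeoff was followed by a constant factor in strongly subquadratic time \cite{CDGKS18}, a constant factor in time $n^{1+\epsilon}$ \cite{AN20}, a factor of $1+\epsilon$ in time $n^2/2^{\log^{\Omega(1)} n}$ \cite{MR26}, and recently a factor of $1+\epsilon$ in time $n^{1+o(1)}$ \cite{OAI26}. Xi and Kuszmaul \cite{XK22} single out the transfer of edit-distance results as the central open question in the theory of DTW. Two recent papers place limits on such a transfer:
\begin{itemize}
\item \textbf{The Low-Distance Regime:} Boneh, Golan, and Kociumaka \cite{BGK26} prove under OVH that the $O(nk)$-time algorithm of \cite{Kus19} for distances up to $k$ is essentially optimal. They also show that exact DTW pattern matching needs quadratic time, even for logarithmic thresholds. These results concern exact computation.
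\item \textbf{Approximation:} Wang \cite{Wang26} proves under OVH that approximation does not help when the running time is measured in the number of runs. The hard strings are at least quadratically longer than their run-length encodings, so this gives no superlinear bound in terms of $n$. For explicit strings, Wang rules out \emph{deterministic} strongly subquadratic $n^{o(1)}$-approximation under the Gap Block Disjointness hypothesis of Abboud and Backurs \cite{AB17}. The problem in that hypothesis is solved by testing one random pair, so it yields no bound for randomized algorithms.
\end{itemize}
All of the fast approximation algorithms for edit distance listed above are randomized. It has therefore remained consistent with known results that DTW, too, has an almost-linear-time approximation scheme. We rule this out, under OVH, for squared DTW and for $\dtw_p$ with any fixed $p>1$.

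\paragraph*{Hardness of Approximating DTW When $p>1$ (Section \ref{secmain})}
Our main result is that, under OVH, a randomized $n^\beta$-approximation of $\dtw_p$ on integer sequences of length $n$ requires time
\[
n^{\min(2-1/p-\beta,\;2-2\beta)-o(1)}.
\]
For squared DTW, every constant or subpolynomial approximation factor thus requires time $n^{3/2-o(1)}$. No algorithm with near-linear running time can guarantee a factor of $n^{1/2-\epsilon}$. To our knowledge, this is the first superlinear lower bound from OVH for approximating the DTW of two explicit sequences within a constant factor.

As $p$ grows, the exponent for constant factors tends to $2$. This is in contrast with the limiting case $p=\infty$, the discrete Fr\'echet distance, which has a strongly subquadratic constant-factor approximation \cite{CHZ25}.

In practice, DTW is often restricted to a band of width $b$ around the main diagonal \cite{SC78,UCR12}, which lowers the running time to $O(nb)$. For $b = n^{\tau}$ with $\tau \le 1-1/p$, we show that time $(nb)^{1-o(1)}$ is needed for any constant-factor approximation. For squared DTW with a band of width up to $\sqrt n$, approximation therefore offers no polynomial speedup at all.

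\paragraph*{The Reduction (Sections \ref{seccore} and \ref{secmain})}
We start from the encoding of Boneh, Golan, and Kociumaka \cite{BGK26}. Both sequences are periodic once their runs are collapsed, and vectors are stored in the run lengths. The alignment grid then has many diagonals of cost zero, and moving from one to the next tests a pair of vectors for orthogonality. Our coordinate gadget and our walls are variants of theirs. Following \cite{BCKWY19,Wang26}, we use long runs to make a failed test much more expensive than a successful one.

The obstacle to a multiplicative gap is the price of reaching the right diagonal. If the alignment reaches the $\delta$-th diagonal by skipping $\delta$ periods, then it pays $\Omega(\delta)$ before any test takes place. A failed test is visible only if it costs more than this, which requires runs longer than $\delta$. A sequence of length $n$ has room for only $n/\delta$ such runs. With $\delta$ diagonals, this encodes a total of $n$ pairs of vectors, and the resulting lower bound is merely linear.

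We avoid this price by letting the periodic pattern \emph{fade in}. Consider two copies of the sequence
\[
0,\,1,\,0,\,2,\,0,\,3,\,\ldots,\,0,\,T .
\]
Matching the peak of height $t$ in one copy with the peak of height $t+\delta$ in the other puts one copy $\delta$ peaks ahead, at a cost of $O(T\delta^p)$. For $\delta\le T^{1-1/p}$ this is $O(T^p)$, the cost of skipping a constant number of full-height peaks. With $T$ close to $n$, the alignment can therefore choose among about $n^{1-1/p}$ diagonals almost for free. Each diagonal carries about $n$ tests, which explains the exponent $2-1/p$.

Once diagonals are this cheap, something must force the alignment to take a test at all. We use two \emph{anchors}, which are very long runs whose values differ only slightly from the periodic pattern. The first anchor can be matched only on even diagonals and the second only on odd ones. Because the deviations are slight, the potential partners that go unused cost little.

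\paragraph*{Subsequence DTW Over a Metric (Section \ref{secsub})}
In subsequence DTW, one looks for the substring of a text that is closest to a pattern. Here the choice of diagonal is free from the start, so our construction needs no fading and works for $p=1$ as well. It shows that an $n^\beta$-approximation requires time $n^{2-2\beta-o(1)}$. This adds a polynomial gap to the exact lower bound of \cite{BGK26}.

\paragraph*{What Remains Open}
For $p=1$, fading in costs as much as skipping. We therefore prove nothing about approximating the DTW of two whole sequences under metric costs, the setting of \cite{Kus19}. For squared DTW without a band, we also do not claim that $3/2$ is the right exponent. Our results leave room for a strongly subquadratic constant-factor approximation for each fixed $p$.

\section{Preliminaries}

This section fixes the problems that we study and records two simple facts about long runs. The exponent $p \ge 1$, and all other constants that appear as exponents, are fixed rational numbers. We work in the word RAM model.

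\paragraph*{Dynamic Time Warping}
We describe alignments as paths in a grid.

\begin{defn}
Let $x\in\mathbb Z^n$ and $y\in\mathbb Z^m$. A \emph{warping path} is a sequence of \emph{cells} $(i,j)$ that starts at $(1,1)$, ends at $(n,m)$, and advances by steps $(1,0)$, $(0,1)$, and $(1,1)$. The cell $(i,j)$ costs $|x_i-y_j|^p$, and the cost of a path is the sum of the costs of its cells. We define $\dtw_p(x,y)$ to be the least cost of a warping path. When $n=m$, we define $\dtw_{p,b}(x,y)$ to be the least cost of a warping path all of whose cells satisfy $|i-j|\le b$.
\end{defn}

Thus $\dtw_p\le\dtw_{p,b}$, with equality when $b \ge n$. An algorithm \emph{$\alpha$-approximates} a quantity $z$ if its output lies in $[z,\alpha z]$ with probability at least $2/3$. Some authors take the $p$-th root of the cost, which replaces our approximation factors by their $p$-th roots.

\paragraph*{Orthogonal Vectors}
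The Orthogonal Vectors problem asks, given two sets of $s$ vectors in $\{0,1\}^D$, whether some vector of the first set is orthogonal to some vector of the second.

\begin{hyp}[OVH]
For all constants $\epsilon,\eta>0$, no bounded-error randomized algorithm solves Orthogonal Vectors with $D\le s^{\eta}$ in time $O(s^{2-\epsilon})$.
\end{hyp}

This hypothesis is implied by the randomized Strong Exponential Time Hypothesis \cite{Wil05}.

\paragraph*{Slots and Skeletons}
We specify a sequence by a list of \emph{slots}, each with a value and a positive length. A slot of value $a$ and length $\ell$ stands for $\ell$ consecutive copies of $a$. The \emph{skeleton} of the sequence is obtained by giving every slot length one. A \emph{zero cell} is a cell of cost zero. The next two lemmas are the principles behind the constructions of \cite{Wang26}, stated for our costs.

\begin{lem}\label{lemmatched}
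Suppose that a warping path costs less than $\ell g^p$. Then every slot of length at least $\ell$, in either sequence, lies on a cell $(i,j)$ of the path with $|x_i-y_j|<g$.
\end{lem}
\begin{proof}
The path has a different cell for each position of the slot. These cells cannot all cost $g^p$ or more.
\end{proof}

\begin{lem}\label{lemlengthen}
Let $\pi$ be a warping path for the skeletons of $x$ and $y$. Suppose that every slot of length greater than one lies on a zero cell of $\pi$. Then $x$ and $y$ have a warping path of the same cost that joins only pairs of slots joined by $\pi$.
\end{lem}
\begin{proof}
Restore the lengths one slot at a time. To give a slot length $\ell$, choose a zero cell on it and replace that cell by $\ell$ zero cells, one for each copy. Earlier cells on the slot use its first copy, and later ones use its last copy. The cost is unchanged, and every slot that lay on a zero cell still does.
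\end{proof}

\section{Encoding Orthogonal Vectors in Run Lengths}\label{seccore}

This section builds the middle parts of our two sequences. They can be aligned cheaply if and only if there is an orthogonal pair, provided that the alignment may choose where to start and end. Everything here holds for all $p\ge1$.

Let $u_0,\ldots,u_{N-1}$ and $v_0,\ldots,v_{M-1}$ be \emph{nonzero} vectors in $\{0,1\}^D$, where $1\le M\le N/2$. By an \emph{orthogonal pair} we mean an orthogonal pair $(u_a,v_b)$. Let $L$ be a positive integer, which will control the gap, and set
\[
T=NL,\qquad R=2D+1,\qquad \gamma=\lceil T/M^{1/p}\rceil,\qquad S=\{2,4,\ldots,2M\}.
\]
Since $1 \le M\le T$, we have
\begin{equation}\label{eqgamma}
\gamma\le T\qquad\text{and}\qquad T^p\le M\gamma^p\le 2^pT^p .
\end{equation}
For an integer $k$, write $u(k)=u_{k\bmod N}$ and $v(k)=v_{\lfloor k/2\rfloor\bmod M}$.

\begin{defn}
A \emph{window of scale $t$} is a list of $w=4D+3$ slots whose values are $t$ times the following \emph{levels}:
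\[
\underbrace{0}_{\text{wall}},\quad
\underbrace{1,2,\ 3,4,\ \ldots,\ 2D-1,2D,\ R}_{\text{first block}},\quad
\underbrace{0}_{\text{wall}},\quad
\underbrace{2,1,\ 4,3,\ \ldots,\ 2D,2D-1}_{\text{second block}}.
\]
The slot of level $R$ is called the \emph{tag}.
\end{defn}

We will use the bounds $w\le 7D$ and $R\le 3D$ freely.

\begin{defn}\label{defcore}
For $0\le k\le 2N+1$, the \emph{core windows} $X_k$ and $Y_k$ are windows of scale $T$, built in three steps.
\begin{enumerate}
\item The following slots are \emph{heavy} and have length $L$. All other slots have length one.
\begin{itemize}
\item In both $X_k$ and $Y_k$, the two walls.
\item In the first block of $X_k$, the slot of level $2i-1$ for each coordinate $i$ in which $u(k)$ is one.
\item In the first block of $Y_k$, the slot of level $1$.
\item In the second block of $Y_k$, the slot of level $2i$ for each coordinate $i$ in which $v(k)$ is one.
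\end{itemize}
\item The first wall of each window is lengthened so that the window has exactly $wL$ entries.
\item For each $\delta\in S$, the tag of $Y_\delta$ is raised to the value $RT+\gamma$, and the tag of $Y_{N+1+\delta}$ is raised to $RT+2\gamma$. The tag of $X_0$ is raised to $RT+\gamma$, and the tag of $X_{N+2}$ is raised to $RT+2\gamma$. These last two tags are the \emph{anchors}, and each is given length $LM$.
\end{enumerate}
\end{defn}

Because $2M\le N$, the $2M$ windows $Y_k$ with a raised tag are distinct core windows. Because the vectors are nonzero, every block of every $Y_k$ has a heavy slot, as does the first block of every $X_k$. The second block of $X_k$ has none.

\begin{ex}
Consider the first coordinate, and align the levels $(1,2)$ from a first block of $X_k$ with the levels $(2,1)$ from a second block of $Y_j$. A path can join the two slots of level $1$, or it can join the two slots of level $2$. It cannot do both, since the two cells would cross. It is required to do both exactly when $u(k)$ and $v(j)$ are both one in this coordinate.
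\end{ex}

We first show that without an orthogonal pair every alignment is expensive, whatever surrounds the core.

\begin{lem}\label{lemsound}
Suppose that there is no orthogonal pair. Let $x$ be any sequence that contains $X_0X_1\cdots X_{N+2}$ as a substring. Let $y$ be any nonempty substring of a sequence $y^-\,Y_0Y_1\cdots Y_{2N+1}\,y^+$ in which all entries of $y^-$ and $y^+$ are at most $RT$. Then $\dtw_p(x,y)\ge LT^p$.
\end{lem}
\begin{proof}
Suppose that some warping path $\pi$ costs less than $LT^p$.

\emph{The anchors.} By \eqref{eqgamma}, the cost of $\pi$ is less than $LM\gamma^p$. By Lemma \ref{lemmatched}, each anchor is joined to an entry of $y$ that differs from it by less than $\gamma$. The only values in $y$ that exceed $RT$ are $RT+\gamma$ and $RT+2\gamma$. Hence there are $\delta,\delta'\in S$ such that one cell of $\pi$ joins the first anchor to the tag of $Y_\delta$, and a later cell joins the second anchor to the tag of $Y_{N+1+\delta'}$. Let $\pi'$ be the part of $\pi$ from the first of these cells to the second.

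Call a slot \emph{inner} if it lies strictly between the two anchors in $x$, or strictly between these two tags in $y$. Every cell of $\pi$ on an inner slot belongs to $\pi'$, and $\pi'$ meets only core windows. A heavy slot has a value in $\{0,T,\ldots,2DT\}$. Every value in a core window is a multiple of $T$ or exceeds $RT$. Lemma \ref{lemmatched} with $g=T$ therefore shows that
\begin{equation}\label{eqheavy}
\text{every heavy inner slot lies on a zero cell of $\pi'$.}
\end{equation}

\emph{The walls.} Let $P_1,\ldots,P_{2N+4}$ be the inner walls of $x$, in order. Let $Q_1,\ldots,Q_{2h}$ be the inner walls of $y$, where $h=N+1+\delta'-\delta>0$. Write \emph{block $r$ of $x$} for the block between $P_r$ and $P_{r+1}$, and likewise for $y$. In both sequences, odd-numbered blocks are second blocks and even-numbered blocks are first blocks.

Call $(r,q)$ a \emph{link} if some cell of $\pi'$ joins $P_r$ to $Q_q$. The only zero entries in core windows are in walls. So by \eqref{eqheavy}, every inner wall takes part in a link. Since $\pi'$ is monotone, the links are totally ordered coordinatewise. It follows that they form a chain from $(1,1)$ to $(2N+4,2h)$ with steps $(1,0)$, $(0,1)$, and $(1,1)$. Three kinds of step out of a link $(r,q)$ are impossible.
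\begin{enumerate}
\item[(a)] \emph{A step $(0,1)$.} All cells on block $q$ of $y$ would lie on the wall $P_r$. This block has a heavy slot of nonzero value, contradicting \eqref{eqheavy}.
\item[(b)] \emph{A step $(1,0)$ with $r$ even.} All cells on block $r$ of $x$ would lie on the wall $Q_q$. This is a first block, so it has a heavy slot of nonzero value, again contradicting \eqref{eqheavy}.
\item[(c)] \emph{A step $(1,1)$ with $r$ even and $q$ odd.} Here block $r$ of $x$ is the first block of some $X_k$, and block $q$ of $y$ is the second block of some $Y_j$. Each of the two blocks is joined only to the other block and to walls. Choose a coordinate $i$ in which both $u(k)$ and $v(j)$ are one. The slot of level $2i-1$ is heavy in $x$, so by \eqref{eqheavy} the path joins the two slots of level $2i-1$. The slot of level $2i$ is heavy in $y$, so the path also joins the two slots of level $2i$. These levels appear in opposite orders in the two blocks, contradicting monotonicity.
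\end{enumerate}

By (a), (b), and (c), no step leaves a link with $r$ even and $q$ odd. Such a link also cannot end the chain, because $2h$ is even. So there is no such link. Now suppose that $(r,r)$ is a link other than the last one. The next step is not $(0,1)$, by (a). It is not $(1,0)$ either: for even $r$ this is (b), and for odd $r$ the step would lead to a link of the kind just excluded. Hence the next link is $(r+1,r+1)$.

By induction, $2N+4=2h$, which means that $\delta'-\delta=1$. This is impossible, since $\delta$ and $\delta'$ are both even.
\end{proof}

Conversely, an orthogonal pair lets the alignment change diagonals cheaply. To align two windows \emph{slot by slot} means to join the $i$-th slot of one skeleton to the $i$-th slot of the other, for each $i$.

\begin{lem}\label{lemcomplete}
Suppose that there is an orthogonal pair. Then for some $\delta\in S$, the skeletons of $X_0\cdots X_{N+2}$ and $Y_\delta\cdots Y_{N+1+\delta}$ have a warping path with the following three properties:
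\begin{itemize}
\item Its cost is at most $23\cdot5^pD^{p+1}T^p$.
\item Every heavy slot and both anchors lie on zero cells.
\item It joins $X_k$ to $Y_j$ only if $j-k\in\{\delta-1,\delta\}$.
\end{itemize}
\end{lem}
\begin{proof}
Let $u_a$ and $v_b$ be orthogonal. Choose $k^*\in\{2,\ldots,N+1\}$ with $u(k^*)=u_a$. As $\delta$ ranges over $S$, the number $\lfloor(k^*-1+\delta)/2\rfloor$ takes $M$ consecutive values. So we can choose $\delta\in S$ such that $j^*=k^*-1+\delta$ satisfies $v(j^*)=v_b$.

For $0\le k<k^*-1$, align $X_k$ with $Y_{k+\delta}$ slot by slot. For $k^*<k\le N+2$, align $X_k$ with $Y_{k+\delta-1}$ slot by slot. In particular, $X_0$ is aligned with $Y_\delta$ and $X_{N+2}$ with $Y_{N+1+\delta}$, so both anchors lie on zero cells. The only other cells in these windows that can have positive cost are those on raised tags of $y$. By \eqref{eqgamma}, they cost at most
\begin{equation}\label{eqtags}
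2M(2\gamma)^p\le 2\cdot4^pT^p
\end{equation}
in total.

It remains to pass through $X_{k^*-1}X_{k^*}$ and $Y_{j^*}$. We do so in four stages.
\begin{enumerate}
\item Align the first wall and the first block of $X_{k^*-1}$ with those of $Y_{j^*}$, slot by slot.
\item Join the second wall of $X_{k^*-1}$, the second block of $X_{k^*-1}$, and the first wall of $X_{k^*}$ to the second wall of $Y_{j^*}$.
\item Align the first block of $X_{k^*}$ with the second block of $Y_{j^*}$, one coordinate at a time. We name each cell by its level in $x$ and its level in $y$. If $v_b$ is zero in coordinate $i$, use the cells
\[
(2i-1,\,2i),\quad(2i-1,\,2i-1),\quad(2i,\,2i-1).
\]
Otherwise $u_a$ is zero in coordinate $i$, and we use
\[
(2i-1,\,2i),\quad(2i,\,2i),\quad(2i,\,2i-1).
\]
In either case, a heavy slot of coordinate $i$ lies on the middle cell, which is a zero cell. Finally, join the tag of $X_{k^*}$ to the last slot of $Y_{j^*}$.
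\item Join the second wall and the second block of $X_{k^*}$ to the first wall of $Y_{j^*+1}$. The next cell of the path then begins the alignment of $X_{k^*+1}$ with $Y_{j^*+1}$.
\end{enumerate}
The second blocks of $x$ have no heavy slots, so every heavy slot of these three windows lies on a zero cell. The four stages use at most $3w\le21D$ cells. All values lie between $0$ and $(R+2)T\le5DT$, so these cells cost at most $21D(5DT)^p$. Adding \eqref{eqtags} gives the first property, and the third is immediate from the construction.
\end{proof}

\section{Hardness of Approximating DTW When $p>1$}\label{secmain}

We now come to the main result. It is stated for a band of width $n^\tau$, and the choice $\tau=1$ gives unrestricted DTW.

\begin{thm}\label{thmmain}
Assume OVH. Fix $p>1$, $0<\beta<\tau\le1$, and $\epsilon>0$, and let
\[
\mu=\min\left(\tau-\beta,\ 1-1/p\right).
\]
Then no randomized algorithm $n^\beta$-approximates $\dtw_{p,\lfloor n^\tau\rfloor}(x,y)$ for all $x,y\in\{0,\ldots,n\}^n$ in time $O(n^{1-\beta+\mu-\epsilon})$. In particular, no randomized algorithm $n^\beta$-approximates $\dtw_p(x,y)$ in time
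\[
O\!\left(n^{\min(2-1/p-\beta,\;2-2\beta)-\epsilon}\right).
\]
\end{thm}

For squared DTW, the theorem has the following consequences.

\begin{cor}\label{corsquared}
Assume OVH, and fix $0<\epsilon<1/2$. For integer sequences of length $n$, no randomized algorithm does any of the following:
\begin{itemize}
\item $n^{\epsilon/2}$-approximates $\dtw_2$ in time $O(n^{3/2-\epsilon})$;
\item $n^{1/2-\epsilon}$-approximates $\dtw_2$ in time $O(n^{1+\epsilon/2})$;
\item $n^{\epsilon/3}$-approximates $\dtw_{2,b}$ in time $O(n^{1-\epsilon}b)$, where $b=\lfloor n^\tau\rfloor$ for a fixed $\tau\in[\epsilon,1/2]$.
\end{itemize}
\end{cor}
\begin{proof}
Apply Theorem \ref{thmmain} with $p=2$ and with $\beta$ equal to $\epsilon/2$, $1/2-\epsilon$, and $\epsilon/3$, respectively. The exponent $1-\beta+\mu$ is then $3/2-\epsilon/2$, $1+\epsilon$, and $1+\tau-2\epsilon/3$. Each of these is larger than the exponent of the stated running time.
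\end{proof}

To prove Theorem \ref{thmmain}, we surround the core with windows whose scale falls gradually to zero. We keep the notation of Section \ref{seccore}.

\begin{defn}\label{deframp}
For an integer $k$, let
\[
t(k)=\max\bigl(0,\ T-\dist(k,[-N,\,3N+1])\bigr).
\]
For $k\notin[0,2N+1]$, let $X_k=Y_k$ be the window of scale $t(k)$ in which every slot has length one. The \emph{faded sequences} are
\[
x=X_{-T-2N}\cdots X_{T+4N+1}\qquad\text{and}\qquad y=Y_{-T-2N}\cdots Y_{T+4N+1}.
\]
\end{defn}

Each faded sequence has $2T+6N+2\le9T$ windows. Its first $N+1$ windows and its last $N+1$ windows consist entirely of zeros. The following proposition summarizes the reduction.

\begin{prop}\label{propreduction}
Suppose that $M\le T^{1-1/p}$, and let $n\ge100DT$. In time $O(n)$ one can construct $x,y\in\{0,\ldots,n\}^n$ such that:
\begin{itemize}
\item If there is no orthogonal pair, then $\dtw_p(x,y)\ge LT^p$.
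\item If there is an orthogonal pair, then $\dtw_{p,b}(x,y)\le100\cdot6^pD^{p+1}T^p$ for every $b\ge21DLM$.
\end{itemize}
\end{prop}
\begin{proof}
Take the faded sequences. In each of them, the windows outside the core have at most $9Tw\le63DT$ entries. The core windows have $(2N+2)wL\le21DT$ entries, and the anchors add at most $2LM\le T$ more. We may therefore append zeros to bring both lengths to exactly $n$. All values are at most $5DT\le n$, and the construction takes linear time.

Outside the core, all entries of $y$ are at most $RT$. The first claim thus follows from Lemma \ref{lemsound}.

\emph{The path.} Suppose that there is an orthogonal pair, and ignore the appended zeros for now. Take $\delta$ and the path on skeletons given by Lemma \ref{lemcomplete}. Extend the path to the left by aligning $X_k$ with $Y_{k+\delta}$ slot by slot for all $k<0$. Extend it to the right by aligning $X_k$ with $Y_{k+\delta-1}$ slot by slot for all $k>N+2$ for which the latter window exists. This leaves out the first $\delta$ windows of $y$ and the last $\delta-1$ windows of $x$. Since $\delta\le2M\le N$, these consist of zeros. We join them, at no cost, to the first slot of $x$ and to the last slot of $y$, respectively.

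\emph{The cost.} Consider a pair of windows $X_k$ and $Y_j$ aligned in one of the two extensions. Then $|j-k|\le2M\le N$, and $X_k$ contains no anchor. There are two cases.

In the first case, both windows have scale $T$. Then every cell is a zero cell, unless it lies on a raised tag of $y$. As in \eqref{eqtags}, these tags cost at most $2\cdot4^pT^p$ in total.

In the second case, one of the windows has scale less than $T$, so its index lies outside $[-N,3N+1]$. Then both indices lie outside $[0,2N+1]$, and every slot of both windows has length one. Since $|t(k)-t(j)|\le|k-j|\le2M$, each of the $w$ cells costs at most $(2MR)^p$. The total over all such pairs is at most
\begin{equation}\label{eqramp}
9T\cdot7D\cdot(6DM)^p=63\cdot6^pD^{p+1}\cdot TM^p\le63\cdot6^pD^{p+1}T^p,
\end{equation}
where the last step uses $M\le T^{1-1/p}$.

Together with the cost from Lemma \ref{lemcomplete}, the whole path costs at most $100\cdot6^pD^{p+1}T^p$. Every slot of length greater than one lies on a zero cell. Lemma \ref{lemlengthen} therefore gives a path of the same cost for the faded sequences themselves.

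\emph{The band.} This path joins $X_k$ to $Y_j$ only if $0\le j-k\le2M$. Apart from the extra length of the anchors, $X_k$ and $Y_k$ have the same number of entries, which is at most $wL$. So each window starts between $0$ and $2LM$ positions later in $x$ than in $y$. In any cell, the position in $y$ thus exceeds the position in $x$ by at most $(2M+1)wL\le21DLM$. The position in $x$ exceeds the position in $y$ by at most $wL+2LM\le9DLM$.

Finally, continue through the appended zeros, using diagonal steps for as long as possible and then straight steps to $(n,n)$. These are zero cells, and the distance from the main diagonal does not increase.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{thmmain}]
Suppose that such an algorithm exists. Any approximation algorithm must distinguish the input $x=y=0^n$ from the inputs in which a single entry is changed to one, and this takes $\Omega(n)$ time. So we may assume that $1-\beta+\mu-\epsilon\ge1$. In particular, $1-\beta\ge\mu>\epsilon$.

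Set $\theta=\epsilon/4$ and $\eta=\theta/(4(p+1))$. Consider an instance of Orthogonal Vectors with two sets of $s$ vectors, of dimension $D\le s^\eta$. We may assume that $s$ is large. We may also assume that all vectors are nonzero, since otherwise the answer is yes. Define
\[
n=\bigl\lceil s^{1/(1-\beta-\theta)}\bigr\rceil,\qquad N=s,\qquad L=\bigl\lceil n^{\beta+\theta/2}\bigr\rceil,\qquad M=\bigl\lfloor n^{\mu-2\theta}\bigr\rfloor .
\]
Then $N=\Theta(n^{1-\beta-\theta})$, $T=NL=\Theta(n^{1-\theta/2})$, and $D^{p+1}\le n^{\theta/4}$. For large $s$, the following hold:
\begin{enumerate}
\item[(i)] $1\le M\le N/2$, because $0<\mu-2\theta<1-\beta-\theta$.
\item[(ii)] $100DT\le n$, because $DT=O(n^{1-\theta/4})$.
\item[(iii)] $n^\beta\cdot100\cdot6^pD^{p+1}<L$, because the left side is $O(n^{\beta+\theta/4})$.
\item[(iv)] $M\le T^{1-1/p}$, because $\mu\le1-1/p$ gives $T^{1-1/p}=\Omega(n^{\mu-\theta/2})$.
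\item[(v)] $21DLM\le\lfloor n^\tau\rfloor$, because $\beta+\mu\le\tau$ gives $DLM=O(n^{\tau-\theta})$.
\end{enumerate}

Split the second set of vectors into $\lceil s/M\rceil$ groups of size $M$, repeating vectors to fill the last group. For each group, apply Proposition \ref{propreduction} to the entire first set and that group. Run the approximation algorithm $O(\log s)$ times on the resulting sequences and take the median. With probability at least $2/3$, all of the medians are correct approximations. In that case, by (iii), the median for a group is less than $LT^p$ if and only if the group contains a vector orthogonal to some vector of the first set.

The time to construct each pair of sequences is $O(n)$, which is within the time bound for one run of the algorithm. The total time is therefore
\[
O\!\left(\frac{s}{M}\cdot n^{1-\beta+\mu-\epsilon}\log s\right)
=O\!\left(s^2\,n^{3\theta-\epsilon}\log s\right)
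=O\!\left(s^{2-\epsilon/4}\log s\right),
\]
where the last step uses $n\ge s$. This contradicts OVH.
\end{proof}

Dividing all entries by $n$ places the hard instances in $[0,1]$, and (iii) has room for any additional constant factor. The theorem therefore extends to every cost function that is within constant factors of $|a-b|^p$ on an interval. For $p=2$, this includes the Huber loss on real inputs. It also applies to squared Euclidean distance in any dimension.

\section{Hardness of Approximating Subsequence DTW Over a Metric}\label{secsub}

The assumption $p>1$ was needed only for the bound \eqref{eqramp} on the cost of choosing a diagonal. In subsequence DTW that choice is free, and we obtain a stronger bound that includes the metric case $p=1$.

\begin{defn}
For a pattern $x$ and a text $y$, let $\sdtw_p(x,y)$ be the minimum of $\dtw_p(x,y')$ over all nonempty substrings $y'$ of $y$.
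\end{defn}

\begin{thm}\label{thmsub}
Assume OVH. Fix $p\ge1$, $0<\beta<1$, and $\epsilon>0$. Then no randomized algorithm $n^\beta$-approximates $\sdtw_p(x,y)$ in time $O(n^{2-2\beta-\epsilon})$ for all sequences $x$ and $y$ of length at most $n$ with entries in $\{0,\ldots,n\}$.
\end{thm}
\begin{proof}
Take the pattern $x=X_0\cdots X_{N+2}$ and the text $y=Y_0\cdots Y_{2N+1}$ from Definition \ref{defcore}. Their lengths and their entries are at most $100DT$. If there is no orthogonal pair, then $\sdtw_p(x,y)\ge LT^p$ by Lemma \ref{lemsound}. If there is one, then Lemmas \ref{lemcomplete} and \ref{lemlengthen}, applied to the substring $Y_\delta\cdots Y_{N+1+\delta}$, give $\sdtw_p(x,y)\le23\cdot5^pD^{p+1}T^p$.

Now repeat the proof of Theorem \ref{thmmain} with $\mu=1-\beta$, using this construction in place of Proposition \ref{propreduction}. Conditions (i), (ii), and (iii) hold as before, and conditions (iv) and (v) are no longer needed. The excluded running time is $O(n^{1-\beta+\mu-\epsilon})=O(n^{2-2\beta-\epsilon})$.
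\end{proof}

In particular, the quadratic dynamic program for subsequence DTW is optimal up to subpolynomial factors among all constant-factor approximation algorithms, for every fixed $p\ge1$.

\end{document}
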